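# Cosmic Imprints of Heavy-Quark Axions below 1 GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** An axion coupled to a heavy quark is produced by the primordial plasma and survives as dark radiation. Existing predictions use tree-level quark–gluon scattering, stop at a temperature of 1 GeV, and saturate at $\Delta N_{\rm eff}\simeq0.045$. We show that an axion coupled to charm is still produced after confinement, through $D^*\to Da$ and $D_2^*\to Da$, with amplitudes given by heavy-quark symmetry and $B$-decay data. These two channels yield a closed-form lower bound on the solution of the momentum-dependent Boltzmann equation. We find $\Delta N_{\rm eff}\gtrsim0.20$ for $f/c_c\le10^4$ GeV, more than four times the earlier value. Current data then require $f/c_c\gtrsim5\times10^4$ GeV. For the deconfined phase we express the production rate, at leading power in the heavy-quark mass and for any strength of the medium's interactions, through the two correlators that govern heavy-quark diffusion.

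## I. Introduction

Spontaneously broken global symmetries leave behind light pseudo-Nambu-Goldstone bosons, the QCD axion being the best known [1]. If such a particle couples to Standard Model (SM) fermions, collisions in the early universe create a hot population of it [2]. An axion that leaves equilibrium abruptly at temperature $T$ shifts the effective neutrino number by

$$
\Delta N^{\rm eq}_{\rm eff}(T)=\frac47\left(\frac{43}{4\,g_{*s}(T)}\right)^{4/3},\tag{1}
$$

where $g_{*s}$ counts the SM entropic degrees of freedom. This quantity grows more than fourfold between 1 GeV and 140 MeV, so late production matters a great deal.

Arias-Aragón, D'Eramo, Ferreira, Merlo and Notari [3] computed the signal for the fermion couplings suggested by the XENON1T excess. For charm and bottom they stopped the evolution at 1 GeV, found $\Delta N_{\rm eff}\gtrsim0.044$, and left production near the QCD crossover as an open problem. XENONnT has since ruled out the excess [4], but the relation between the couplings and $\Delta N_{\rm eff}$ does not depend on it. The 95% C.L. limits are now $\Delta N_{\rm eff}<0.17$ from the CMB and baryon acoustic oscillations [5], and $\Delta N_{\rm eff}<0.107$ from a combination that also includes light-element abundances [6].

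Later calculations added quantum statistics [7] and full momentum dependence [8, 9]. For charm and bottom, Refs. [7, 8] keep the 1 GeV cutoff in their baseline results and explore lower temperatures by extrapolating the tree-level rate. Those baseline results lie below both present limits for every value of the coupling. For the QCD axion, the crossover has been treated by interpolation [10], through pion scattering [11], and with lattice and holographic studies of the gluon operator [12]. We know of no corresponding treatment of production off heavy flavors.

In this work we compute axion production from charmed mesons in the confined phase. We borrow from Ref. [11] the strategy of keeping only the temperatures and channels that are under control, so that the outcome is a lower bound. We also derive a non-perturbative expression for the rate in the quark–gluon plasma.

The general bound is derived in Sec. II and applied to charmed mesons in Sec. III. Section IV treats the deconfined phase, Sec. V draws the observational consequences, and Sec. VI concludes. The heavy-quark expansion is carried out in App. A.

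## II. Thermal axion production off heavy targets

We take

$$
\mathcal L=\frac{\partial_\mu a}{2F}\,A^\mu,\qquad A^\mu=\bar Q\gamma^\mu\gamma^5Q,\qquad F\equiv\frac f{c_Q},\tag{2}
$$

with $c_Q$ renormalized at the quark mass $m$. The axion is lighter than about 0.1 eV. We assume that its couplings to gluons and light quarks are much smaller than $c_Q$, as in the loop-induced scenario of Ref. [3]. Couplings to leptons would only add channels.

At order $1/F^2$, and to all orders in SM interactions, the occupation number $n$ of a comoving mode with physical momentum $k(t)$ obeys [13]

$$
\frac{dn}{dt}=\Gamma(k,T)\,\big[n_B(k/T)-n\big],\qquad \Gamma=(1-e^{-k/T})\,\Gamma_{\rm abs},\tag{3}
$$

where $n_B(x)=1/(e^x-1)$. The absorption rate $\Gamma_{\rm abs}$ is a thermally weighted sum of squared amplitudes, so dropping initial or final states can only lower it. Emission is included in Eq. (3) by detailed balance. We treat the SM entropy as conserved, which neglects a back-reaction of relative order $1/g_{*s}$.

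### A. From the rate to $\Delta N_{\rm eff}$

Choose any temperature $T_*$, reached at time $t_*$. Label each mode by $x=k(t_*)/T_*$ and define its remaining optical depth $\tau(x)=\int_{t_*}^\infty\Gamma\,dt$. The solution of Eq. (3) is

$$
n(\infty)=n(t_*)\,e^{-\tau}+\int_{t_*}^\infty dt\;\Gamma\,n_B(k/T)\,e^{-\int_t^\infty\Gamma\,dt'} .
$$

Entropy conservation gives $k/T\propto g_{*s}^{1/3}$, which does not increase with time. Hence $n_B(k/T)\ge n_B(x)$ under the integral, and

$$
n(\infty)\ge n(t_*)\,e^{-\tau}+n_B(x)\,(1-e^{-\tau}).\tag{4}
$$

Dropping the first term and integrating over momenta gives

$$
\Delta N_{\rm eff}\ge P\;\Delta N_{\rm eff}^{\rm eq}(T_*),\qquad P=\frac{15}{\pi^4}\int_0^\infty dx\,x^3\,n_B(x)\big[1-e^{-\tau(x)}\big].\tag{5}
$$

No thermal shape is assumed for the axions, and no production above $T_*$ is used.

### B. The optical depth

Consider $N$ species of spinless targets with mass $M$. Let $\sigma(\omega)$ be their cross section for absorbing an axion of rest-frame energy $\omega$. Boltzmann statistics underestimates the net rate for bosonic targets, so

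$$
\Gamma\ge(1-e^{-k/T})\,N\int\frac{d^3p}{(2\pi)^3}\,e^{-E/T}\,\frac{M\omega}{Ek}\,\sigma(\omega),\qquad M\omega=k\,(E-p\cos\theta).
$$

We trade $\cos\theta$ for $\omega$. At fixed $\omega$ the target energy ranges over $E\ge\frac M2(k/\omega+\omega/k)$, and the integral over $E$ gives

$$
\Gamma\ge(1-e^{-k/T})\,\frac{NM^2T}{4\pi^2k^2}\int d\omega\,\omega\,\sigma(\omega)\,\exp\left[-\frac M{2T}\left(\frac k\omega+\frac\omega k\right)\right].\tag{6}
$$

This contains the Doppler broadening with exact kinematics.

Let $R$ be the scale factor, with $R(t_*)=1$, so that $k=xT_*/R$. Two observations bound the time integral.

First, $T\ge T_*/R$. At fixed $k$ the right side of Eq. (6) increases with $T$, because both $T(1-e^{-k/T})$ and the exponential do. We may therefore replace $T$ by $T_*/R$. The dependence on $R$ then reduces to $R\,e^{-bR^2}$, with $b=M\omega/(2xT_*^2)$.

Second, non-negative pressure implies $H\le H_*R^{-3/2}$ for the Hubble rate. Therefore $dt=dR/(RH)\ge dR/H_*$.

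Since $\int_1^\infty R\,e^{-bR^2}dR=e^{-b}/(2b)$, we obtain

$$
\tau(x)\ge\frac{NMT_*}{4\pi^2H_*}\,\frac{1-e^{-x}}x\int d\omega\,\sigma(\omega)\,\exp\left[-\frac M2\left(\frac x\omega+\frac{\omega}{xT_*^2}\right)\right].\tag{7}
$$

Equations (5) and (7) turn any known part of the cross section into a lower bound on $\Delta N_{\rm eff}$.

## III. Confined phase: charmed mesons

Below the crossover temperature of about 156 MeV, lattice thermodynamics in the charm sector is described by a gas of hadrons [14]. Weak decays and their inverses keep the charmed hadrons in chemical equilibrium, since their rates, about $10^{-12}$ GeV, far exceed $H\sim10^{-20}$ GeV. We keep only the targets $D^0,\bar D^0,D^\pm$, so $N=4$, and only the channels

$$
a\,D\leftrightarrow D^*\quad(J=1),\qquad\qquad a\,D\leftrightarrow D_2^*(2460)\quad(J=2).
$$

The first flips the charm spin, much as in the nuclear transitions that emit axions in stars [15]. The second is an orbital excitation. After Doppler broadening they cover the soft and hard parts of the thermal spectrum, respectively.

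### A. Cross sections

Let $M,v$ be the mass and four-velocity of the $D$, and $M',v'$ those of the excited meson $H_J$. The axion momentum is $k=M'v'-Mv$, and absorption occurs at

$$
\omega_J=\frac{M'^2-M^2}{2M}.
$$

Write $e^\mu=\epsilon^{*\mu}$ for $J=1$ and $e^\mu=\epsilon^{*\mu\alpha}v_\alpha$ for $J=2$, where $\epsilon$ is the polarization of $H_J$. Lorentz invariance allows one amplitude per channel, which defines a form factor $\mathcal A_J$:

$$
\big|k_\mu\langle H_J|A^\mu|D\rangle\big|=\mathcal A_J\,\sqrt{MM'}\,(M+M')\,|e\cdot v|.\tag{8}
$$

In the heavy-quark limit both matrix elements take the form [16, 17]

$$
\langle H_J|A^\mu|D\rangle=\sqrt{MM'}\,\zeta_J(w)\,\big[(1+w)\,e^\mu-(e\cdot v)\,v'^\mu\big],\qquad w=v\cdot v',
$$

up to a phase. Using $k\cdot e=-M\,e\cdot v$ and $k\cdot v'=M'-Mw$, the bracket contracts to $-(M+M')\,e\cdot v$. Thus $\mathcal A_J=\zeta_J(w)$ in this limit.

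For $J=1$, $\zeta_1$ is the Isgur–Wise function and $w=1.003$. Spin symmetry fixes $\zeta_1(1)=1$. The radiative correction is $1-2\alpha_s/3\pi\simeq0.93$, and Luke's theorem postpones power corrections to order $1/m^2$ [16].

For $J=2$, $\zeta_2$ is the function called $\tau$ in Refs. [17, 18], and $w=1.038$. A fit to $B$ decays gives $\zeta_2(1)=0.63\pm0.02$ with logarithmic slope $-1.29\pm0.17$ (Ref. [18], Table VIII). This yields $\zeta_2(w)=0.60$, and $\mathcal A_2$ differs from it at order $\Lambda_{\rm QCD}/m$.

We adopt values below both estimates,

$$
\mathcal A_1=0.7,\qquad\mathcal A_2=0.5.\tag{9}
$$

Only $\mathcal A_J/F$ enters the rate. Rescaling both form factors therefore rescales every value of $F$ in this section by the same factor.

In the rest frame of $H_J$ the spatial part of $v$ has length $\omega_J/M'$. The polarization sums are then $\sum|e\cdot v|^2=b_J(\omega_J/M')^{2J}$, with $b_1=1$ and $b_2=2/3$. The amplitude $\mathcal M$ is Eq. (8) divided by $2F$. Inserting it into $\sigma=2\pi\delta(s-M'^2)\sum|\mathcal M|^2/(4M\omega)$, with $s=M^2+2M\omega$, gives $\sigma=\sum_JW_J\,\delta(\omega-\omega_J)$, where

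$$
W_1=\frac{\pi\mathcal A_1^2}{16F^2}\,\frac{(M+M')^2}{MM'}\,\omega_1,\qquad W_2=\frac{\pi\mathcal A_2^2}{24F^2}\,\frac{(M+M')^2}{MM'^3}\,\omega_2^3 .\tag{10}
$$

Appendix A recovers the static limit of both expressions by a different method.

### B. The signal

We use $M=1.867$ GeV, with $M'=2.009$ GeV for $J=1$ and $M'=2.461$ GeV for $J=2$. We choose $T_*=10^{2.15}\ {\rm MeV}=141.25$ MeV, where the lattice equation of state gives $g_{*\rho}=24.07$ and $g_{*s}=22.83$ [19]. Then

$$
\Delta N_{\rm eff}^{\rm eq}(T_*)=0.209,\qquad H_*=1.358\times10^{-20}\ {\rm GeV}.
$$

In $H_*$ we conservatively count the axion as a fully thermal species.

Equation (7) becomes

$$
\tau(x)\ge\left(\frac{10^4\,{\rm GeV}}F\right)^2\big[t_1(x)+t_2(x)\big],\qquad t_J=K_J\,\frac{1-e^{-x}}x\,e^{-\alpha_Jx-\beta_J/x}.\tag{11}
$$

Here $\alpha_J=M/2\omega_J$, $\beta_J=M\omega_J/2T_*^2$, and $K_J$ is $MT_*W_J/(\pi^2H_*)$ evaluated at $F=10^4$ GeV:

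| $J$ | $\omega_J$ [GeV] | $F^2W_J$ [GeV] | $K_J$ | $\alpha_J$ | $\beta_J$ |
|---|---|---|---|---|---|
| 1 | 0.1474 | 0.0568 | $1.117\times10^9$ | 6.333 | 6.896 |
| 2 | 0.6885 | 0.00719 | $1.414\times10^8$ | 1.356 | 32.21 |

The integral $P$ can be bounded by a short sum. The second derivative of $\ln t_J$ is at most $1/x^2-2\beta_J/x^3$, which is negative for $x\le10$. On any interval in this range, each $t_J$ therefore takes its minimum at an endpoint. Let $t^{\min}_i$ be the sum of the two endpoint minima on $[x_i,x_{i+1}]$, and let $\Phi(x)=(15/\pi^4)\int_0^xy^3n_B(y)\,dy$. Then

$$
P\ge\sum_i\big[\Phi(x_{i+1})-\Phi(x_i)\big]\left\{1-\exp\left[-t_i^{\min}\left(\frac{10^4\,{\rm GeV}}F\right)^2\right]\right\}.\tag{12}
$$

**Table I.** Inputs to Eq. (12). The $t_J$ are rounded down.

| $x$ | $\Phi$ | $t_1$ | $t_2$ |
|---|---|---|---|
| 0.5 | 0.0053 | 37 | 0 |
| 1 | 0.0346 | 1200 | 0 |
| 1.5 | 0.0948 | 430 | 0 |
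| 2 | 0.1811 | 48 | 0.4 |
| 2.5 | 0.2840 | 3.4 | 4.4 |
| 3 | 0.3930 | 0.19 | 16 |
| 3.5 | 0.4994 | 0 | 34 |
| 4 | 0.5970 | 0 | 48 |
| 5 | 0.7545 | 0 | 50 |
| 6 | 0.8602 | 0 | 32 |
| 7 | 0.9244 | 0 | 15 |
| 8 | 0.9608 | 0 | 6.1 |
| 10 | 0.9904 | 0 | 0.72 |

Adding the twelve terms gives our main result.

**Table II.** Lower bound on the signal from the axion–charm coupling.

| $f/c_c$ [GeV] | $P\ge$ | $\Delta N_{\rm eff}\ge$ |
|---|---|---|
| $4\times10^3$ | 0.984 | 0.205 |
| $1\times10^4$ | 0.967 | 0.202 |
| $2\times10^4$ | 0.874 | 0.182 |
| $3\times10^4$ | 0.769 | 0.160 |
| $5\times10^4$ | 0.560 | 0.117 |
| $8\times10^4$ | 0.337 | 0.070 |
| $1\times10^5$ | 0.254 | 0.053 |

The bound is monotonic in $F$, so each row also holds for all smaller $F$. A calculation stopped at 1 GeV cannot give more than $\Delta N_{\rm eff}^{\rm eq}(1\,{\rm GeV})\simeq0.045$. Table II exceeds this for all $F\le10^5$ GeV. In the charm benchmark of Ref. [3], $F=(2\text{–}4)\times10^3$ GeV, the lower bound rises from 0.044 to 0.20.

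### C. Uncertainties

The steps from Eq. (6) to Table II are inequalities. We have omitted $D^*$ and $D_s$ targets, baryons, other resonances, the $D\pi$ continuum, light hadrons coupled through charm loops, and all production above 141 MeV. Each of these can only raise the signal, possibly by a large amount.

Two inputs are approximations whose errors could have either sign. The first is Eq. (9), since we have not computed the power corrections to the form factors. The second is the use of narrow mesons with vacuum properties. The natural width of the $D_2^*$, 48 MeV, is well below its Doppler width $\omega_2\sqrt{T_*/M}\simeq190$ MeV. Collisions with pions, however, give widths and mass shifts of tens of MeV at these temperatures [20], comparable to the 40 MeV Doppler width of the $D^*$ line.

The benchmark result tolerates large errors of both kinds. Dividing the whole optical depth by 25 is equivalent to moving from the first row of Table II to the third, and still leaves $\Delta N_{\rm eff}>0.18$. A limit on $F$ is more sensitive, since it scales as the square root of the rate.

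## IV. Deconfined phase: heavy quarks

For weaker charm couplings, and for bottom, the temperatures just above the crossover are the important ones. The medium is then strongly coupled, but one can still expand in $1/m$. Appendix A shows that production off single heavy quarks proceeds at the rate

$$
\boxed{\ \Gamma(k,T)=\frac{n_Q(T)}{2\,m^2F^2}\;\frac{\rho_E(k)+\rho_B(k)}{k}\ }\tag{13}
$$

Here $n_Q$ is the density of heavy quarks plus antiquarks. The chromoelectric spectral function $\rho_E$ is defined by [21]

$$
-\sum_i\frac{\langle{\rm Re\,Tr}\,[U(\beta,t_E)\,gE_i(t_E)\,U(t_E,0)\,gE_i(0)]\rangle}{3\,\langle{\rm Re\,Tr}\,U(\beta,0)\rangle}=\int_0^\infty\frac{d\omega}\pi\,\rho_E(\omega)\,\frac{\cosh[\omega(t_E-\beta/2)]}{\sinh(\omega\beta/2)},
$$

where $\beta=1/T$ and $U$ is a Wilson line in Euclidean time $t_E$. The function $\rho_B$ is defined in the same way from chromomagnetic fields, without the minus sign.

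Equation (13) holds when $k$ and $T$ are much smaller than $m$ and much larger than the hyperfine splitting. It receives power corrections in $k/m$, $T/m$ and $\Lambda_{\rm QCD}/m$, and short-distance corrections of order $\alpha_s(m)$. It involves no expansion in $\alpha_s(T)$. It is a QCD counterpart of the relation between axion and photon absorption in atoms and in the Sun [22].

Both correlators have been measured on the lattice for $195\le T\le352$ MeV, with 320 MeV pions [23]. Their slopes $\kappa_{E,B}=\lim_{\omega\to0}2T\rho_{E,B}/\omega$ determine heavy-quark diffusion. The fits give $\kappa_B\simeq(5\text{–}10)\,T^3$ and a similar $\kappa_E$.

Euclidean data do not fix a spectral function pointwise, so the numbers in the rest of this section are conditional. Suppose that, for $195\ {\rm MeV}\le T\le T_*$ and $0.4\le k/T\le10$,

$$
\Gamma\ge\Gamma_0(T)\equiv\eta\,\frac{T^2}{2m^2F^2}\times12\left(\frac{mT}{2\pi}\right)^{3/2}e^{-m/T}\tag{14}
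$$

for some constant $\eta$. A quasiparticle density and a linear continuation of the lattice slopes would give $\eta=(\kappa_E+\kappa_B)/2T^3\gtrsim5$. At tree level, recoil lowers the cross section by a factor of 2 at $\omega=m/5$ and by a factor of 5 at $\omega=m/2$. Thus $\eta\sim1$ is plausible, but we have not established it.

We repeat the argument of Sec. II B, now using $dt\ge R^{1/2}dR/H_*$. With $z=m/T_*$, the integrand is proportional to $R^{-3}e^{-z(R-1)}\ge e^{-(z+3)(R-1)}$. Integrating up to $R_1=T_*/(195\ {\rm MeV})$ gives, for $0.5\le x\le10$,

$$
\tau\ge\frac{\Gamma_0(T_*)}{H_*}\;\frac{1-e^{-(z+3)(R_1-1)}}{z+3}.\tag{15}
$$

For bottom we take $m=4.8$ GeV and $T_*=316$ MeV, where $(g_{*\rho},g_{*s})=(53.0,\,50.7)$. For charm we take $m=1.5$ GeV and $T_*=251$ MeV, where $(g_{*\rho},g_{*s})=(47.8,\,45.1)$ [19]. At the couplings of interest the axion is in equilibrium at 1 GeV [3, 8], so we keep that population in the first term of Eq. (4). The result is

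$$
\begin{aligned}
\text{bottom:}\quad&\Delta N_{\rm eff}\gtrsim0.045+0.026\left[1-e^{-\eta\,(2\times10^4\,{\rm GeV}/F)^2}\right],\\
\text{charm:}\quad&\Delta N_{\rm eff}\gtrsim0.045+0.038\left[1-e^{-\eta\,(3\times10^6\,{\rm GeV}/F)^2}\right].
\end{aligned}\tag{16}
$$

Table II does not rely on Eq. (14).

## V. What a measurement of $\Delta N_{\rm eff}$ implies

*a. Present data, $\Delta N_{\rm eff}<0.107$.* Combining the limit of Ref. [6] with Table II gives

$$
f/c_c\gtrsim5\times10^4\ {\rm GeV}\tag{17}
$$

for the form factors of Eq. (9). The limit of Ref. [5], which uses no abundance measurements, gives $f/c_c\gtrsim2\times10^4$ GeV. Either one excludes the charm benchmark of Ref. [3]. Stellar limits on radiatively induced electron and nucleon couplings can be stronger than Eq. (17), but they depend on the other couplings present in the UV. Equation (17) constrains the charm coupling directly.

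*b. A detection with $0.05\lesssim\Delta N_{\rm eff}\lesssim0.1$.* Reference [3] suggested that late production from heavy quarks might reach this range. Table II confirms this for charm. Under Eq. (14), the same range is reached by charm for $f/c_c\sim10^6$ GeV and by bottom for $f/c_b\lesssim10^4$ GeV.

*c. A future limit $\Delta N_{\rm eff}<0.06$.* With the 1 GeV cutoff, such a limit says nothing about heavy quarks [7]. Table II would turn it into $f/c_c\gtrsim8\times10^4$ GeV. Under Eq. (14) it would give $f/c_c\gtrsim4\times10^6\sqrt\eta$ GeV and $f/c_b\gtrsim2\times10^4\sqrt\eta$ GeV.

## VI. Conclusions

An axion coupled to charm continues to be produced after confinement. Two meson transitions, broadened by thermal motion, fill almost the entire axion spectrum at 141 MeV when $f/c_c\le10^4$ GeV. This raises the lower bound on the signal from 0.045 to 0.20, and lets existing cosmological data constrain the charm coupling. The hadronic inputs are a meson-gas description and two form factors near zero recoil, which could be computed on the lattice at zero temperature.

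Above the crossover, Eq. (13) reduces the rate to correlators that lattice groups already measure. Determining their spectral functions at frequencies of a few times $T$ would test the assumption behind Eq. (16). The predictions of Ref. [3] for the top and tau couplings, and for the democratic and DFSZ benchmarks, are not improved here.

## Appendix A: Heavy-quark expansion of the rate

To order $1/m$, a heavy quark in the medium has the Hamiltonian

$$
\mathcal H=\mathcal H_{\rm medium}+gA_0+\frac{\boldsymbol\pi^2}{2m}-\frac{g\,\boldsymbol\sigma\cdot\mathbf B}{2m},
$$

where $\boldsymbol\pi$ is its kinetic momentum and $A_0$ the gauge potential. The field $\mathbf B$ is renormalized at the scale $m$, and $\mathcal H_{\rm medium}$ is the full QCD Hamiltonian of the light fields. The Heisenberg equations are

$$
\dot{\mathbf r}=\frac{\boldsymbol\pi}m,\qquad\dot{\boldsymbol\sigma}=\frac gm\,\boldsymbol\sigma\times\mathbf B,\qquad\dot{\boldsymbol\pi}=g\mathbf E+O(1/m).\tag{A1}
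$$

The spatial part of the axial current reduces to $\boldsymbol\sigma$, and its time component to $\boldsymbol\sigma\cdot\boldsymbol\pi/m$. The amplitude for absorbing an axion of momentum $\mathbf k=\omega\mathbf n$ is therefore $(i\omega/2F)\langle\mathcal O\rangle$, with

$$
\mathcal O=\left(\boldsymbol\sigma\cdot\mathbf n-\frac{\boldsymbol\sigma\cdot\boldsymbol\pi}m\right)e^{i\mathbf k\cdot\mathbf r}.
$$

Products are symmetrized. Brackets denote a matrix element between exact eigenstates whose energies differ by $\omega$, so that $i\omega\langle Y\rangle=\langle\dot Y\rangle$ for any operator $Y$.

Applying this identity to the first term of $\mathcal O$ gives

$$
\langle\boldsymbol\sigma\cdot\mathbf n\,e^{i\mathbf k\cdot\mathbf r}\rangle=\frac{g}{i\omega m}\langle\mathbf n\cdot(\boldsymbol\sigma\times\mathbf B)\,e^{i\mathbf k\cdot\mathbf r}\rangle+\frac1m\langle(\boldsymbol\sigma\cdot\mathbf n)(\mathbf n\cdot\boldsymbol\pi)\,e^{i\mathbf k\cdot\mathbf r}\rangle .
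$$

The last piece cancels the part of $\boldsymbol\sigma\cdot\boldsymbol\pi/m$ along $\mathbf n$. We apply the identity once more to the transverse part and obtain

$$
i\omega\langle\mathcal O\rangle=-\frac1m\langle\boldsymbol\sigma\cdot\mathbf X\,e^{i\mathbf k\cdot\mathbf r}\rangle+O(1/m^2),\qquad\mathbf X=g\,(\mathbf E_\perp+\mathbf n\times\mathbf B).\tag{A2}
$$

The factor $1/m$ is now explicit, so the states may be taken in the static limit, with the quark at the origin. The golden rule gives

$$
\sigma(\omega)=\frac1{8\,\omega\,m^2F^2}\sum_f2\pi\,\delta(E_f-E_i-\omega)\,\big|\langle f|\boldsymbol\sigma\cdot\mathbf X|i\rangle\big|^2 .\tag{A3}
$$

In the thermal average the static spin decouples, so $\sigma_i\sigma_j\to\delta_{ij}$. By isotropy every two-point function of $E_i$ and $B_j$ is proportional to $\delta_{ij}$. The mixed terms are contracted with $\epsilon_{ijk}n_k$ and vanish. Each of $\mathbf E_\perp$ and $\mathbf n\times\mathbf B$ has two components, and the Wightman function of one component is $2(1+n_B)\rho_{E,B}$. The sum in Eq. (A3) thus averages to $4(1+n_B)(\rho_E+\rho_B)$.

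For a dilute population of heavy quarks, $\Gamma=n_Q\,(1-e^{-k/T})\,\sigma(k)$, which is Eq. (13). This last step neglects Doppler shifts, and so requires $\rho_{E,B}$ to be smooth on the scale $k\sqrt{T/m}$. Narrow lines must be treated as in Eq. (6).

*Weak-coupling check.* At leading order $\rho_E=\rho_B=g^2C_F\,\omega^3/6\pi$ with $C_F=4/3$ [21, 23]. Equation (13) then gives

$$
\frac{\Gamma}{n_Q}=\frac{2g^2\omega^2}{9\pi m^2F^2}.\tag{A4}
$$

The tree-level cross section used in Ref. [3] is

$$
\sigma_{Qg\to Qa}=\frac{g^2\,y}{192\pi F^2}\,\frac{4y-2\ln y-y^2-3}{1-y},\qquad y=\frac{m^2}s .
$$

For $1-y\simeq2\omega/m\ll1$ it tends to $g^2\omega^2/(72\pi m^2F^2)$. Detailed balance multiplies it by the 16 gluon states, and the Bose enhancement of the final gluon cancels the factor $1-e^{-k/T}$. This reproduces Eq. (A4).

*Hadronic check.* Acting on the spin-singlet $D$, the operator $\boldsymbol\sigma\cdot\mathbf n$ creates a $D^*$ of unit norm. Hence $W_1=2\pi(\omega_1/2F)^2/(2\omega_1)=\pi\omega_1/4F^2$, which is the static limit of Eq. (10).

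For $J=2$, the operator $gE_i$ takes the light cloud from spin $1/2$ to spin $3/2$ with matrix element $\lambda S_i^\dagger$. The transition operators satisfy $S_iS_j^\dagger=\frac23\delta_{ij}-\frac i3\epsilon_{ijk}\sigma^\ell_k$ and $\mathbf S^\dagger\cdot\boldsymbol\sigma^\ell=0$, where $\boldsymbol\sigma^\ell$ acts on the light spin. This multiplet contributes $2\omega_2^2\,\zeta_2(1)^2$ to $\langle\boldsymbol\pi^2\rangle$ [24]. Equation (A1) then gives $|\lambda|^2=\omega_2^4\,\zeta_2(1)^2$.

On the singlet $\boldsymbol\sigma=-\boldsymbol\sigma^\ell$, so

$$
\boldsymbol\sigma_\perp\cdot\mathbf S^\dagger_\perp|D\rangle=(\mathbf n\cdot\mathbf S^\dagger)(\mathbf n\cdot\boldsymbol\sigma^\ell)|D\rangle ,
$$

a state of squared norm $2/3$. Equation (A3) yields $W_2=\pi\,\zeta_2(1)^2\,\omega_2^3/(6m^2F^2)$, which is again the static limit of Eq. (10).
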